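# The Milnor fibre of the initial form is not a topological invariant of surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budur, Fernández de Bobadilla, Lê and Nguyen conjectured that the topological type of a holomorphic function germ determines the homotopy type of the Milnor fibre of its initial form. This is true in two variables. In four or more variables it is refuted by the recent counterexamples to Zariski's multiplicity conjecture. Here the remaining case of three variables is settled: the conjecture is false, even for the first integral homology group. The examples are $F+z^{6+k}$ and $F'+z^{6+k}$, where $F$ and $F'$ define a Zariski pair of sextics with four $A_4$-points. These germs have the same topological type if and only if $5$ divides $k$.

## 1. Introduction

### 1.1. Notions, conjectures and results

Two germs $f,f':(\mathbb C^n,0)\to(\mathbb C,0)$ with isolated singularities have the same *topological type* if a homeomorphism of $(\mathbb C^n,0)$ maps $f^{-1}(0)$ to $f'^{-1}(0)$. They are *topologically right equivalent* if $f=f'\circ\varphi$ for a homeomorphism $\varphi$ of $(\mathbb C^n,0)$. The *initial form* $\operatorname{in}(f)$ is the homogeneous part of $f$ of lowest degree. The *tangent Milnor fibre* is $M(f):=\operatorname{in}(f)^{-1}(1)$.

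**Conjecture 1.1.** Let $f$ and $f'$ be topologically right equivalent.

(a) [BFLN22] $M(f)$ and $M(f')$ are homotopy equivalent.

(b) (Sampaio, see [Sam26, Conjecture 4]) $M(f)$ and $M(f')$ have the same homology.

The conjecture holds for $n\le 2$, because the topological type of a plane curve determines the multiplicities of its tangent lines. A homological version holds in $\mu$-constant families [FP24, Remark 8.2]. Sampaio showed that the Euler characteristics of $M(f)$ and $M(f')$ agree whenever the multiplicities do [Sam26].

OpenAI [Op26] has constructed germs in $\mathbb C^4$ with the same topological type and with multiplicities 4 and 5. They contradict conjecture 1.1 for $n\ge4$. That construction uses the classification of links by their Seifert forms, which is false for $n=3$ [Sae99]. The case $n=3$ remained open.

Our examples come from a Zariski pair found by Degtyarev [De08]. There are irreducible sextics $C=\{F=0\}$ and $C'=\{F'=0\}$ in $\mathbb P^2$ with the following data.

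$$
\begin{array}{l|l|l}
\text{curve}&\text{singular points}&\pi_1\text{ of the complement}\\ \hline
C&4A_4&\mathbb Z/6\\
C'&4A_4&D_{10}\times\mathbb Z/3
\end{array}\tag{1.1}
$$

Here $D_{10}$ is the dihedral group of order 10. For the first line see [AD15], and compare [EO09]. For the second line see [De09], whose construction allows us to take $F'$ with real coefficients. We do so. We choose coordinates $x,y,z$ such that $z$ vanishes at none of the singular points. For $k\geq1$, the Lê–Yomdin germs

$$f_k:=F+z^{6+k},\qquad f'_k:=F'+z^{6+k}\tag{1.2}$$

have isolated singularities.

**Theorem 1.2.**

(a) *$M(f_k)$ is simply connected, and $\pi_1(M(f_k'))\cong\mathbb Z/5$.*

(b) *If $5\mid k$, then $f_k$ and $f_k'$ are topologically right equivalent.*

(c) *If $5\nmid k$, then $f_k$ and $f_k'$ have different topological types.*

**Corollary 1.3.** *Both parts of conjecture 1.1 are false for $n=3$. For every $n\geq3$ they fail for a pair of isolated singularities of the same multiplicity.*

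For $n>3$ one adds seventh powers of new variables to $f_5$ and $f_5'$. The contact locus of order 6 of $f_k$ is $M(f_k)\times\mathbb C^{15}$. So the integral cohomology of contact loci is not a topological invariant of surface singularities either. Zariski's multiplicity question for $n=3$ is not decided by these examples.

Theorem 1.2 also bears on a problem of Artal. He proved that superisolated singularities have different topological types if their tangent cones have the same combinatorics and different Alexander polynomials [Ar94]. In [Ar25, Problem 9.2] he asks what happens for Lê–Yomdin singularities over a Zariski pair with equal Alexander polynomials. The pair (1.1) is of this kind. Both answers occur for it, depending on $k$.

The proof of part (b) has two parts:

1. The construction of an isometry between the Milnor lattices with their Seifert forms.
2. The construction of a diffeomorphism between the links which fits this isometry and respects the spin structures.

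The two curves differ in the way in which certain sublattices are glued at the prime 5. For $5\nmid k$ these sublattices have different eigenvalues, so the monodromy records the gluing. For $5\mid k$ the gluing takes place inside one indefinite eigenspace, where it can be undone.

Several methods are borrowed.

- The decomposition of the Milnor fibre along the singular lines of $F$ is due to Siersma [Si90].
- Cancellation by transvections goes back to Eichler and Bass [Ba73].
- Strong approximation is also used in [Op26] to produce an isometry of Seifert forms.
- The classification of fibred links in $S^5$ by means of Boyer's theorem is due to Saeki [Sae99].

### 1.2. Structure of the paper

**Section 2** contains the algebra. Its outcome is proposition 2.5.

**Section 3** recalls open books and a criterion for their equivalence in $S^5$.

**Section 4** decomposes the Milnor lattices and compares them with the Milnor lattice of the cone over a smooth sextic.

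**Section 5** constructs the diffeomorphism of the links.

**Section 6** proves theorem 1.2.

## 2. $\mathbb Z$-lattices with bilinear form and monodromy

**Notations 2.1.** (a) A *Seifert lattice* is a $\mathbb Z$-lattice $H$ with a nondegenerate bilinear form $L:H\times H\to\mathbb Z$ and an automorphism $t$ such that

$$L(ta,b)=-L(b,a).\tag{2.1}$$

Then $t$ is an isometry, and all isometries commute with $t$. We write $H_{\mathbb Q}:=H\otimes\mathbb Q$ and $H_p:=H\otimes\mathbb Z_p$.

(b) There is an orthogonal splitting $H_5=H_-\perp H_{(5)}$, where $t+1$ is topologically nilpotent on $H_-$ and invertible on $H_{(5)}$. We use the index $-$ in the same way for any finitely generated abelian group with an automorphism $t$. For $p\ne5$ put $H_{(p)}:=H_p$.

A *near isometry* $\gamma:H\sim H'$ is an isometry $H_{\mathbb Q}\to H'_{\mathbb Q}$ with $\gamma(H_{(p)})=H'_{(p)}$ for every prime $p$. It maps $H[\frac15]$ onto $H'[\frac15]$.

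(c) Let $t$ have finite order. Then $L$ is alternating on the eigenspace for $1$ and symmetric on the eigenspace for $-1$. The complex eigenspace for $\lambda\neq1$ carries the hermitian form $\sqrt{-\lambda}\,L(a,\bar b)$ [GH17, Lemma 2.2]. So the isometry group of $H_{\mathbb Q}$ is the product of a symplectic group, an orthogonal group and unitary groups.

An isometry over $\mathbb Q$ or $\mathbb Q_p$ is *special* if it has determinant 1 on each eigenspace and trivial spinor norm on the eigenspace for $-1$. This means that it lifts to $Sp\times Spin\times\prod SU$. Unipotent isometries are special.

We call $H$ *large* if each nonzero eigenspace with eigenvalue $\neq1$ is indefinite and has dimension at least 5.

For a large lattice, all simple factors of $Sp\times Spin\times\prod SU$ are noncompact over $\mathbb R$. So the strong approximation theorem of Kneser and Platonov [PR94, Theorem 7.12] gives the following.

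**Theorem 2.2.** *Let $H$ be large. Let $U_p\subset\operatorname{Aut}(H_p,L)$ be open subgroups, with equality for almost all $p$. Let $g_p$ be special isometries of $H\otimes\mathbb Q_p$, with $g_p\in U_p$ for almost all $p$. Then there is a special isometry $g$ of $H_{\mathbb Q}$ with $g\in g_pU_p$ for all $p$.*

**Notations 2.3.** Suppose $t^6=1$. Then $H$ is a module over $\Gamma:=\mathbb Z[t]/(t^6-1)$, a ring with the involution $\bar t=t^{-1}$. Put

$$\varepsilon:=-t^{-1},\qquad \langle a,b\rangle:=\sum_{j=0}^5L(a,t^jb)\,t^j .$$

This form is $\Gamma$-linear in $a$, and (2.1) gives $\langle b,a\rangle=\varepsilon\overline{\langle a,b\rangle}$. It has the same isometries as $L$, and it is unimodular wherever $L$ is.

The involution $j\mapsto-1-j$ of $\mathbb Z/6$ has no fixed point. Therefore every vector $v$ satisfies

$$\langle v,v\rangle=a_v+\varepsilon\bar a_v\quad\text{for some scalar }a_v.\tag{2.2}$$

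A *hyperbolic pair* is a pair $(e,f)$ with $\langle e,e\rangle=\langle f,f\rangle=0$ and $\langle e,f\rangle=1$. If $\langle e,e\rangle=0$ and $\langle e,w\rangle=1$, then

$$(e,\ w-a_we)\ \text{ is a hyperbolic pair.}\tag{2.3}$$

**Lemma 2.4.** *Let $t^6=1$. Let $(A,U)$ be $(\Gamma_{(p)},H_{(p)})$ or $(\Gamma_{\mathbb Q},H_{\mathbb Q})$, and suppose that $U$ is unimodular.*

(a) *If $U=H_{(p)}$ has a free direct summand of rank 3, then it contains a hyperbolic pair.*

(b) *Let $U$ contain two mutually orthogonal hyperbolic pairs $(e_1,f_1)$ and $(e_2,f_2)$. Then every hyperbolic pair $(e,f)$ is mapped to $(e_1,f_1)$ by a special automorphism of $U$.*

**Proof:** The ring $A$ is a product of local rings with involution and possibly one factor $\mathbb Z_p\times\mathbb Z_p$ with the exchange involution. We treat each factor separately. For the last kind of factor, the special isometries form a group $SL_r(\mathbb Z_p)$, and both claims are linear algebra. So let $A$ be local with maximal ideal $\mathfrak m$.

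(a) Each linear form on $U$ is of the shape $\langle\cdot,b\rangle$. So $U/\mathfrak mU$ has a nondegenerate subspace of dimension at least 3. We claim that it contains the nonzero class of a vector $v$ for which $a_v$ can be chosen in $\mathfrak m$.

Suppose first that some $c\in A$ satisfies $c+\bar c=1$. The residue field is finite, so the subspace contains a nonzero isotropic class $v$. Take $a_v=c\langle v,v\rangle$.

The only factor without such a $c$ is $A=\mathbb Z_2[t]/(t^2-1)$. There $v\mapsto a_v\bmod\mathfrak m$ is a well defined quadratic form over $\mathbb F_2$. It has a nontrivial zero on the subspace. This proves the claim.

Choose $w$ with $\langle v,w\rangle=1$. For $v':=v-\bar a_vw$ one can take $a_{v'}=a_v\bar a_va_w$. Iteration converges to an isotropic vector $e\equiv v\bmod\mathfrak m$. Now apply (2.3).

(b) If $\langle u,u\rangle=\langle u,v\rangle=0$, then for each choice of $a_v$ the map

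$$E_{u,v}(b):=b+\langle b,u\rangle v-\big(\bar\varepsilon\langle b,v\rangle+\bar a_v\langle b,u\rangle\big)u$$

is a unipotent isometry. Let $U_1$ be the orthogonal complement of $e_1$ and $f_1$. Write $e=\alpha e_1+\beta f_1+w$ with $w\in U_1$. For $v\in U_1$, the effect on $(\alpha,w)$ is

$$
\begin{aligned}
E_{f_1,v}:&\quad(\alpha,w)\mapsto(\alpha,\ w+\alpha v),\\
E_{e_1,v}:&\quad(\alpha,w)\mapsto(\alpha-\bar\varepsilon\langle w,v\rangle-\varepsilon\bar a_v\beta,\ w+\varepsilon\beta v).
\end{aligned}
$$

For $v\in Ae_2\cup Af_2$ we take $a_v=0$, unless stated otherwise.

First we make $\alpha$ a unit. Suppose $\alpha\in\mathfrak m$.

- If $\beta\in\mathfrak m$, then $\langle e,f\rangle=1$ shows that some $\langle w,v\rangle$ is a unit. Apply $E_{e_1,v}$.
- If $\beta$ is a unit, apply $E_{e_1,e_2}$ if necessary to make $\langle w,f_2\rangle$ a unit. If still $\alpha\in\mathfrak m$, apply $E_{e_1,f_2}$.

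Now a map $E_{f_1,v}$ makes $w=e_2$. Then a map $E_{e_1,cf_2}$ makes $\alpha=1$, and another map $E_{f_1,v}$ makes $w=0$. At this point $e=e_1+\beta f_1$ with $\bar\beta+\varepsilon\beta=0$. The map $E_{f_1,0}$ with $a_0=\bar\beta$ takes $e$ to $e_1$.

Finally $f=\alpha'e_1+f_1+w'$. The maps $E_{e_1,v}$ fix $e_1$. One of them makes $w'=0$. Then $\alpha'+\varepsilon\bar\alpha'=0$, and $E_{e_1,0}$ with $a_0=\varepsilon\bar\alpha'$ takes $f$ to $f_1$. $\square$

**Proposition 2.5.** *Let $Y$, $Y'$ and $\Lambda$ be Seifert lattices with $t^6=1$. Suppose that $Y$ is large and that $\Lambda$ is a free $\Gamma$-module. Suppose for each $p$ that $Y_{(p)}$ and $\Lambda_{(p)}$ are unimodular and that $Y_{(p)}$ has a free direct summand of rank 3.*

(a) *If $Y\perp\Lambda\sim Y'\perp\Lambda$, then $Y\sim Y'$.*

(b) *There is a near isometry $\delta:Y\sim Y$ which acts trivially on the torsion of $Y_3/(t-1)Y_3$, and which has determinant 1 and spinor norm 5 on the eigenspace for $-1$.*

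**Proof:** Each $Y_{(p)}$ contains a hyperbolic pair by lemma 2.4 (a). So does $Y_{\mathbb Q}$. Indeed, all sixth roots of unity occur as eigenvalues, and indefinite rational quadratic forms of rank at least 5 are isotropic.

(a) Put $Q:=\Lambda\perp(\Lambda,-L)$. The diagonal in $Q$ is free and isotropic. By (2.3) and induction, $Q_{\mathbb Q}$ and all $Q_{(p)}$ have bases which consist of mutually orthogonal hyperbolic pairs.

Identify $(Y'\perp Q)_{\mathbb Q}$ with $(Y\perp Q)_{\mathbb Q}$ by a near isometry. We obtain two embeddings $i$ and $i'$ of $Q_{\mathbb Q}$, with orthogonal complements $Y_{\mathbb Q}$ and $Y'_{\mathbb Q}$.

Apply lemma 2.4 (b) to one pair of $Q$ after the other. The pair in $Y$ always serves as $(e_2,f_2)$. This gives a special rational isometry $g$ with $gi=i'$. For each $p$ it also gives a special automorphism $g_p$ of $(Y\perp Q)_{(p)}$ with $g_pi=i'$ on $Q_{(p)}$.

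Then $g^{-1}g_p$ restricts to a special isometry $u_p$ of $Y\otimes\mathbb Q_p$. For $p=5$ we define $u_p$ to be the identity on the eigenspace for $-1$. For almost all $p$ it preserves $Y_p$. By theorem 2.2 there is an isometry $u$ of $Y_{\mathbb Q}$ with $u(Y_p)=u_p(Y_p)$ for all $p$. Therefore

$$gu(Y_{(p)})=g_p(Y_{(p)})=Y'_{(p)}.$$

(b) Given a hyperbolic pair, consider the isometry with $e\mapsto5e$ and $f\mapsto f/5$ which is the identity on the orthogonal complement. It has determinant 1 on each eigenspace, and its spinor norm is 5.

Let $\sigma$ be such an isometry of $Y_{\mathbb Q}$. For $p\ne5$ let $\sigma_p$ be such an automorphism of $Y_p$. Let $\sigma_5$ be $\sigma$ on the eigenspace for $-1$ and the identity elsewhere. All $\sigma^{-1}\sigma_p$ are special.

Let $U_3\subset\operatorname{Aut}(Y_3,L)$ be the subgroup which fixes the torsion of $Y_3/(t-1)Y_3$ pointwise. It contains $\sigma_3$, because a hyperbolic pair spans a free summand. Put $U_p:=\operatorname{Aut}(Y_p,L)$ for $p\neq3$. Theorem 2.2 gives a special $g$ with $g\in\sigma^{-1}\sigma_pU_p$ for all $p$. Take $\delta:=\sigma g$. $\square$

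## 3. Review on the topology of surface singularities

For the following facts see [Mi68] and [AGV88].

An *open book* on $S^5$ is a smooth map $\phi:S^5\to\mathbb C$ such that $0$ is a regular value and $\phi/|\phi|$ is a submersion. Its *binding* is $K:=\phi^{-1}(0)$, and its *page* is $P:=\phi^{-1}(\mathbb R_{\ge0})$. The members of a smooth family of open books are isotopic.

An isolated singularity in $\mathbb C^3$ defines an open book on each small sphere. Its page is simply connected, and its binding is connected. The germ of the zero set in $(\mathbb C^3,0)$ is the cone over $(S^5,K)$.

The monodromy $h:P\to P$ is the identity on $K$. It induces an automorphism $t$ of the Milnor lattice $H:=H_2(P)$. It also induces the variation isomorphism

$$\operatorname{var}:H_2(P,K)\to H,\qquad A\mapsto hA-A.$$

The Seifert form is given by $L(\operatorname{var}A,b)=A\cdot b$. Up to sign it is the linking number of cycles in different pages. It is unimodular and satisfies (2.1).

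We write $\partial:H\to H_1(K)$ for the composition of $\operatorname{var}^{-1}$ with the boundary map. The sequence of the pair $(P,K)$ becomes

$$0\to H_2(K)\to H\xrightarrow{\,t-1\,}H\xrightarrow{\ \partial\ }H_1(K)\to0.\tag{3.1}$$

The spin structure of $S^5$ induces the unique spin structure of $P$, and thus a spin structure on $K$.

The following criterion is a topological version of Saeki's criterion in [Sae99].

**Theorem 3.1.** *Consider two isolated singularities in $\mathbb C^3$. Let $\Theta:(H,L)\to(H',L')$ be an isometry. Let $\psi:K\to K'$ be a diffeomorphism which respects orientations and spin structures, and suppose $\partial'\Theta=\psi_*\partial$. Then the singularities have the same topological type.*

**Proof:** $\Theta$ respects the intersection forms. By Poincaré duality, $\Theta$ and $\psi$ are compatible also on $H_2(K)$. So they form a compatible pair in the sense of Boyer.

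For compact smooth simply connected spin 4-manifolds with connected boundary, a compatible pair is induced by a homeomorphism if the boundary map respects the spin structures [Bo86, Theorem 0.7 and Proposition 0.8]. Let $\Psi:P\to P'$ be such a homeomorphism.

As $\Theta$ respects $L$, the maps $h$ and $\Psi^{-1}h'\Psi$ have the same variation. For a compact simply connected 4-manifold with connected boundary, the variation determines a homeomorphism up to isotopy relative to the boundary [OP22, Theorem A]. So the two open books are homeomorphic, and so are the cones over $(S^5,K)$ and $(S^5,K')$. $\square$

## 4. The Milnor lattices

Everything in this section applies to $F$ and to $F'$. Objects for $F'$ carry a prime.

### 4.1. A model for the open books

Near each singular point of $C$ choose holomorphic coordinates $(u,v)$ with

$$F/z^6=g(u,v):=u^2+v^5.$$

Let $B_1,\dots,B_4$ be small round balls in these coordinates. We take the same radius for all of them, and for $F'$ too. Choose a hermitian metric on $\mathcal O_{\mathbb P^2}(-1)$ which equals $|z|$ near these balls. Let $\pi:S^5\to\mathbb P^2$ be its unit circle bundle. Then

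$$T_i:=\pi^{-1}(B_i)=B_i\times S^1,$$

with the coordinate $\theta:=z$ on $S^1$.

Let $w\ge0$ be a smooth function on $\mathbb P^2$ which is positive at the four singular points. For $k\ge0$ and $\eta>0$ consider

$$\phi:=F+\eta\,w\,z^{6+k}:S^5\to\mathbb C,\qquad \phi|_{T_i}=\theta^6(g+\eta w\theta^k).\tag{4.1}$$

**Lemma 4.1.** *For small $\eta$, the map $\phi$ is an open book, and its isotopy class does not depend on $w$. For $k\ge1$ it is the open book of $f_k$. For $k=0$ it is the open book of the cone over a smooth sextic.*

**Proof:** Let $w$ vary in a segment. Euler's relation gives $|g|\le c\,|(u,v)|\,|dg|$. So on a small fixed ball, $g/w$ is a real submersion except at the origin. Thus $\phi/w$ is a submersion there, for every $\eta$. Over the origin $\phi=\eta w\theta^{6+k}$, and its argument is submersive.

Over the complement of these small balls, $F$ itself satisfies the conditions for an open book. They persist under $C^1$-small perturbations.

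Radial projection identifies $f_k$ on a round sphere of radius $r$ with (4.1), up to a positive factor, for $\eta=r^k$ and some $w>0$. For $k=0$ take $w=1$. $\square$

From now on $w$ is a bump function of $|u|^2+|v|^2$ with support in the interiors of the balls. It is the same function in all eight balls. Let $P_k$, $K_k$ and $H_k$ be the page, the binding and the Milnor lattice. Then

$$P_k=X\cup(\text{four copies of }Z_k).$$

Here $X$ is the part of the page outside the interiors of the $T_i$, and $Z_k:=P_k\cap T_i$. The piece $X$ does not depend on $k$. The piece $Z_k$ is the same for all $i$, and for $F$ and $F'$.

The pieces meet in four copies of $N:=P_k\cap\partial T_i$. This is the 6-fold cyclic covering of the exterior of the torus knot of type $(2,5)$. We choose the monodromy so that it preserves the pieces, is independent of $k$ on $X$, and is the same on all copies of $Z_k$.

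By the conic structure of $C\cap B_i$, the space $X$ is homotopy equivalent to $F^{-1}(1)$. This is the 6-fold cyclic covering of $\mathbb P^2-C$, and $H_1(\mathbb P^2-C)=\mathbb Z/6$. So its fundamental group is the commutator subgroup of the group in (1.1):

$$\pi_1(X)=1,\qquad\pi_1(X')\cong\mathbb Z/5.\tag{4.2}$$

### 4.2. The decomposition

Put $Y:=H_2(X)$ and $\Lambda_k:=H_2(Z_k)^4$.

**Theorem 4.2.**

(a) *$H_1(Z_k)\cong\mathbb Z$ via $\theta$. The $\Gamma$-module $\Lambda_0$ is free of rank 16. If $5\mid k$, the order of $t$ on $\Lambda_k$ is finite and prime to 5. If $5\nmid k$, then $-1$ is not an eigenvalue on $\Lambda_k$.*

(b) *$H_k$ contains the orthogonal sum $Y\perp\Lambda_k$ with index $5^4/|H_1(X)|$, and*

$$(H_k)_{(p)}=Y_{(p)}\perp(\Lambda_k)_{(p)}\quad\text{for all }p.\tag{4.3}$$

*The form on $Y$ does not depend on $k$. The four summands of $\Lambda_k$ are orthogonal and carry the same form, and this form is the same for $F$ and $F'$.*

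(c) *On $Y$ we have $t^6=1$. The lattice $Y$ is large, and each $Y_{(p)}$ has a free direct summand of rank 4.*

(d) *There is a near isometry $Y\sim Y'$.*

**Proof:** (a) Inside $T_i$ we may deform $w$ to 1, as in lemma 4.1. Near $\partial T_i$ this is a small perturbation. Because $g$ is quasihomogeneous, enlarging the ball then has the same effect as decreasing $\eta$. So we may replace $Z_k$ by

$$\{(u,v,\theta)\in\mathbb C^2\times S^1\mid\theta^6(g+\theta^k)\ge0\}.$$

This is the preimage under $(g,\theta)$ of the annulus

$$\{(c,\theta)\in\mathbb C\times S^1\mid\theta^6(c+\theta^k)\ge0\}.$$

The function $c$ vanishes at $6+k$ points of the annulus, and it is a local coordinate at each of them. Cut the annulus along the rays $\theta^{6+k}=-1$. Each sector contains one of these points, so its preimage is contractible. The preimage of each ray is homotopy equivalent to the Milnor fibre $G$ of $g$. The Mayer–Vietoris sequence gives

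$$H_1(Z_k)=\mathbb Z,\qquad H_2(Z_k)=H_1(G)^{6+k}.$$

The monodromy comes from the circle action $(s^{5k}u,s^{2k}v,s^{10}\theta)$. It permutes the $6+k$ summands cyclically. On each of them, $t^{6+k}$ is the $k$-th power of the monodromy of $g$. The monodromy of $g$ has characteristic polynomial $\Phi_{10}$.

So $H_2(Z_0)\cong\Gamma^4$. If $5\mid k$, then $t^{2(6+k)}=1$. The eigenvalue $-1$ occurs only if $(-\xi)^k=1$ for a primitive tenth root of unity $\xi$, and this means $5\mid k$.

(b) The Wang sequence gives $H_2(N)=0$ and

$$H_1(N)=\mathbb Z\oplus\mathbb Z[t]/(\Phi_{10},t^6-1)=\mathbb Z\oplus\mathbb Z/5,$$

with $t=-1$ on $\mathbb Z/5$. The summand $\mathbb Z$ maps isomorphically to $H_1(Z_k)$. As $H_1(P_k)=0$, the Mayer–Vietoris sequence reduces to

$$0\to Y\oplus\Lambda_k\to H_k\to(\mathbb Z/5)^4\to H_1(X)\to0.$$

This gives the index and the equality of modules in (4.3).

A 2-cycle in $T_i$ bounds in $T_i$. So it has linking number zero with all cycles outside $T_i$, and linking numbers of cycles in $T_i$ can be computed within $T_i$. This gives the statements on the forms.

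(c) The monodromy of $X$ is isotopic to multiplication by $e^{2\pi i/6}$. So $t^6=1$ on $Y$.

$H_0$ is isomorphic to the Milnor lattice of $x^6+y^6+z^6$. As a $\Gamma$-module it is $J^{\otimes3}$, where $J:=\Gamma/(1+t+\dots+t^5)\cong(t-1)\Gamma$. There are exact sequences

$$0\to\mathbb Z\to\Gamma\to J\to0,\qquad0\to J\otimes J\to\Gamma^5\to J\to0.$$

Schanuel's lemma gives $J^{\otimes2}\oplus\Gamma\cong\mathbb Z\oplus\Gamma^5$. Thus $H_0\oplus\Gamma^5\cong J\oplus\Gamma^{25}$. Now (a), (4.3) and the Krull–Schmidt theorem give

$$Y_{(p)}\cong J_{(p)}\oplus\Gamma_{(p)}^4.$$

$H_0\otimes\mathbb C$ has an orthogonal basis of eigenvectors, indexed by the triples $(a,b,c)\in\{1,\dots,5\}^3$. Put $s:=(a+b+c)/6$. The eigenvalue is $e^{2\pi is}$. For $s\notin\mathbb Z$ the hermitian intersection form has the sign $(-1)^{\lfloor s\rfloor}$ on this vector [Br66]. On each eigenspace this form is a real multiple of the form in 2.1 (c). Counting triples gives the first line of the following table of signatures.

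$$
\begin{array}{l|ccc}
\text{eigenvalue}&-1&e^{\pm2\pi i/3}&e^{\pm2\pi i/6}\\ \hline
H_0&(2,19)&(3,18)&(6,15)\\
H_2(Z_0)&(0,4)&(0,4)&(1,3)\\
Y&(2,3)&(3,2)&(2,3)
\end{array}
$$

The second line is forced, because four orthogonal copies of a nondegenerate form of rank 4 must fit into the first line. The third line follows by subtraction. So $Y$ is large.

(d) Smooth sextics form a connected family, so $H_0\cong H_0'$. By (4.3), $Y\perp\Lambda_0\sim Y'\perp\Lambda_0$, and all $Y_{(p)}$ and $(\Lambda_0)_{(p)}$ are unimodular. Proposition 2.5 (a) applies. $\square$

## 5. The links

Let $\Sigma$ be $C$ minus the interiors of the balls. It is a surface of genus 2 with four boundary circles. The binding $K_k$ is the union of $K_X:=\pi^{-1}(\Sigma)$ and the four pieces $K_k\cap T_i$.

Close $\Sigma$ with four discs to a surface $\bar\Sigma$. Extend $K_X$ over the discs by the trivialization $\theta$. This gives a circle bundle $\bar K\to\bar\Sigma$.

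The binding $K_0$ is a circle bundle of Euler number $-6$ over the union $\Sigma_0$ of $\Sigma$ and four copies of $G$. It is the pull back of $\bar K$ by the map $\Sigma_0\to\bar\Sigma$ which collapses each copy of $G$ onto a disc. So $\bar K$ has Euler number $-6$, and there is an exact sequence

$$0\to\mathbb Z/6\to H_1(\bar K)\xrightarrow{\ \pi_*\ }H_1(\bar\Sigma)\to0.\tag{5.1}$$

The fibre generates $\mathbb Z/6$.

Each boundary circle of $\Sigma$, lifted with $\theta=1$, bounds a copy of $G$ in $K_k\cap T_i$. So the inclusion $K_X\subset K_k$ induces a map $j_k:H_1(\bar K)\to H_1(K_k)$. The map $j_0$ is injective, as $K_0\to\bar K$ induces a left inverse.

**Lemma 5.1.** *In this lemma all groups have coefficients in $\mathbb Z[\frac15]$.*

(a) *There is an isomorphism $\partial_X:Y/(t-1)Y\to H_1(\bar K)$ with $\partial|_Y=j_k\partial_X$ for all $k$.*

(b) *On the $i$-th summand of $\Lambda_k$, the map $\partial$ factors through a map to $H_1(K_k\cap T_i)$ which is the same for $F$ and $F'$.*

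**Proof:** We have $H_1(N,\partial N)\cong H^2(N)=0$. So $H_2(P_k,K_k)$ is generated by $H_2(X,K_X)$ and the four groups $H_2(Z_k,K_k\cap T_i)$. The variation maps these five groups to the five direct summands of $H_k$. It is surjective, so it maps each group onto its summand. Choosing preimages of a basis of $H_2(Z_k)$ gives (b).

For $y\in Y$ choose $A\in H_2(X,K_X)$ with $\operatorname{var}A=y$. This condition does not depend on $k$. Let $\partial_Xy$ be the class of the boundary of $A$ in $H_1(\bar K)$. Then $\partial y=j_k\partial_Xy$.

The map $\partial_X$ is well defined because $j_0$ is injective. Its kernel is $(t-1)Y$ by (3.1) for $k=0$. It is surjective because $H_1(X)=0$ with our coefficients. $\square$

So a near isometry $\gamma:Y\sim Y'$ induces an isomorphism

$$\bar\gamma:H_1(\bar K)[\tfrac15]\to H_1(\bar K')[\tfrac15].$$

We call $\gamma$ *positive* if $\bar\gamma$ maps the fibre to the fibre. Since $\operatorname{Aut}(\mathbb Z/6)=\{\pm1\}$, either $\gamma$ or $-\gamma$ is positive. Positivity can be checked on the torsion of $Y_3/(t-1)Y_3$.

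**Theorem 5.2.** *Let $\gamma:Y\sim Y'$ be positive. For every $k\geq0$ there is a diffeomorphism $\psi_k:K_k\to K_k'$ which respects orientations and spin structures and satisfies*

$$\partial'\circ(\gamma\oplus\operatorname{id}_{\Lambda_k})=(\psi_k)_*\circ\partial\quad\text{on }H_k[\tfrac15].\tag{5.2}$$

**Proof:** Step 1 produces a symplectic isomorphism for the base surfaces. Step 2 constructs $\psi_k$. Step 3 expresses the spin structure by the Seifert form. Step 4 compares the spin structures.

**Step 1:** For a 1-cycle $a$ in $\Sigma_0$ let $\tau(a)$ be the class of $\pi^{-1}(a)$. By the Gysin sequence and (3.1), $\tau$ identifies $H_1(\Sigma_0)$ with $\ker(t-1)\subset H_0$. Cycles in $\Sigma$ go to $Y$, and cycles in the copies of $G$ go to $\Lambda_0$. So $\tau$ identifies $H_1(\bar\Sigma)$ with $\ker(t-1)\cap Y$.

With signs which depend only on conventions,

$$L(\tau(a),\tau(b))=\pm6\,a\cdot b,\qquad L(y,\tau(b))=\pm(\pi_*\partial_Xy)\cdot b.\tag{5.3}$$

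For the first formula, note that $\tau(a)$ bounds the preimage of a 2-chain in $\mathbb P^2$ with boundary $a$. A copy of $\tau(b)$ in the interior of a page projects with degree 6 onto the tube around $b$ in $\mathbb P^2-\Sigma_0$. This tube has linking number $\pm a\cdot b$ with $a$. The second formula is $L(\operatorname{var}A,\tau(b))=A\cdot\tau(b)$, computed in a collar of the binding.

The kernel of $t-1$ in $Y_5$ lies in $Y_{(5)}$. So $\gamma$ induces an isomorphism $\alpha:H_1(\bar\Sigma)\to H_1(\bar\Sigma')$ over $\mathbb Z$. By (5.3), $\alpha$ is symplectic, and $\pi_*\bar\gamma=\alpha\pi_*$. By (5.1), $\bar\gamma$ is defined over $\mathbb Z$ as well.

**Step 2:** Realize $\alpha$ by an orientation preserving diffeomorphism $\bar\Sigma\to\bar\Sigma'$ which is the identity near the four discs, in the given coordinates. The Euler numbers agree. So it lifts to an isomorphism $\bar K\to\bar K'$ of circle bundles which preserves $\theta$ near the discs.

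As $\gamma$ is positive, the induced map on $H_1$ differs from $\bar\gamma$ by a homomorphism $H_1(\bar\Sigma)\to\mathbb Z/6$. We remove the difference by a gauge transformation $\bar\Sigma\to S^1$ which equals 1 near the discs.

Restrict the resulting map to $K_X$, and extend it by the identity on the pieces $K_k\cap T_i$. This defines $\psi_k$. It preserves the orientation, and lemma 5.1 gives (5.2).

**Step 3:** Let $\kappa\subset K_X$ be a section over a simple closed curve in the interior of $\Sigma$. Frame it by the direction of the fibres. Let $A\subset P_0$ be an oriented surface with boundary $\kappa$. Let $e(A)$ be its self-intersection number relative to the framing.

The spin structure of $P_0$ extends over a 2-handle attached along the framed curve $\kappa$ if and only if $e(A)$ is even. So the parity of $e(A)$ determines the spin structure of $K_X$ along $\kappa$. We claim

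$$e(A)\equiv q(\operatorname{var}A)\bmod2,\qquad\text{where }q(y):=L\big(y,(1+t+t^2)y\big).\tag{5.4}$$

For $k=0$ the map $\phi$ is homogeneous of degree 6 under the circle action on $S^5$. So multiplication by $-1$ is a free involution $\iota$ of $P_0$. Up to isotopy relative to the boundary, $h^3$ equals $\iota$ outside a collar $K_0\times[0,1]$. On the collar it rotates the fibres of $K_0$ by an angle which grows from $0$ to a half turn.

We may assume that $A$ meets the collar in $\kappa\times[0,1]$ and that it is transversal to $\iota A$. Let $A^-$ be a perturbation of $A$ which is rotated by a small negative angle in the collar. Then $A^-$ does not meet $h^3A$ in the collar. Therefore

$$q(\operatorname{var}A)=A^-\cdot(h^3A-A)=A\cdot\iota A-e(A).$$

The involution $\iota$ acts freely on the finite set $A\cap\iota A$. So $A\cdot\iota A$ is even, and (5.4) follows.

Each $y\in H_0$ with $\partial y=[\kappa]$ is the variation of such a surface. So $q(y)\bmod2$ is the same for all these $y$. It is also the same for all $y\in H_0[\frac15]$ with $\partial y=[\kappa]$. Indeed, by (3.1) such a $y$ is congruent modulo 2 to an integral one.

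**Step 4:** The difference between the spin structure of $K_k$ and the pull back of that of $K_k'$ is a homomorphism $H_1(K_k)\to\mathbb Z/2$.

The spin structure which $S^5$ induces on $T_i=B_i\times S^1$ is the same for $F$ and $F'$. Indeed, all fibres of $\pi$, with oriented framings pulled back from $\mathbb P^2$, are isotopic. So the difference vanishes on each $H_1(K_k\cap T_i)$. In particular it vanishes on the fibre of $K_X$.

The spin structure of $K_X$ does not depend on $k$. The map $\psi_k$ takes a framed curve $\kappa$ as in step 3 to a framed curve $\kappa'$ of the same kind. Choose $y\in H_0$ with $\partial y=[\kappa]$. Then $y':=(\gamma\oplus\operatorname{id})(y)$ satisfies $\partial'y'=[\kappa']$ by (5.2), and $q(y')=q(y)$. By step 3 the difference vanishes on $\kappa$.

The curves $\kappa$ and the groups $H_1(K_k\cap T_i)$ generate $H_1(K_k)$. So the difference is zero. $\square$

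## 6. Proof of theorem 1.2

(a) This is (4.2).

(b) Suppose $5\mid k$. Write $H:=H_k$ and $H':=H'_k$. By theorem 4.2 the monodromy has finite order prime to 5. So $H_-$ and $H'_-$ are the eigenlattices for $-1$ over $\mathbb Z_5$, and they are symmetric and unimodular. Also, $H_1(K_k')$ has no 5-torsion, by (3.1).

**Step 1:** *An isometry away from $H_-$.* By theorem 4.2 (d) there is a positive near isometry $\gamma:Y\sim Y'$. By (4.3),

$$\Theta_0:=\gamma\oplus\operatorname{id}_{\Lambda_k}:H\sim H'$$

is a near isometry. Put $E:=\ker(t+1)\subset H$. This lattice is large, because it contains the eigenlattice for $-1$ of $Y$.

**Step 2:** *The prime 5.* The lattices $H_-=E_5$ and $\Theta_0^{-1}(H'_-)$ are unimodular lattices on the same quadratic space $E\otimes\mathbb Q_5$. Such lattices are isometric and admit reflections. The spinor norms of their automorphisms of determinant 1 are exactly the classes of units [OM63, §92].

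So there is an element $\rho\in SO(E\otimes\mathbb Q_5)$ with

$$\rho(H_-)=\Theta_0^{-1}(H'_-).$$

Suppose that its spinor norm has odd valuation. Then replace $\gamma$ by $\gamma\delta$, with $\delta$ from proposition 2.5 (b). The new $\gamma$ is still positive. The element $\rho$ is replaced by $(\delta\oplus\operatorname{id})^{-1}\rho$, whose spinor norm has even valuation.

After composing $\rho$ with an automorphism of $H_-$, we can therefore assume that $\rho$ is special.

**Step 3:** *An isometry over $\mathbb Z$.* We extend isometries of $E$ by the identity on the other eigenspaces. For $p\neq5$ let $U_p\subset\operatorname{Aut}(E_p,L)$ consist of the elements which preserve $H_p$ and act trivially on $H_p/(t-1)H_p$.

This subgroup is open, because an element $u$ close to the identity satisfies

$$(u-1)H_p\subset2E_p=(t-1)E_p.$$

It is the whole group if $p$ does not divide the order of $t$. Put $U_5:=\operatorname{Aut}(E_5,L)$.

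Theorem 2.2 gives an isometry $u$ of $E_{\mathbb Q}$ with $u\in\rho U_5$ and $u\in U_p$ for $p\ne5$. Then $\Theta:=\Theta_0u$ maps $H_p$ onto $H'_p$ for every $p$. So $\Theta$ is an isometry $(H,L)\to(H',L')$.

**Step 4:** *The homeomorphism.* Let $\psi_k$ be the diffeomorphism which theorem 5.2 gives for $\gamma$. The map $u$ acts trivially on $H[\frac15]/(t-1)H[\frac15]$. So (5.2) gives $\partial'\Theta=(\psi_k)_*\partial$ after inverting 5. As $H_1(K'_k)$ has no 5-torsion, this equality holds over $\mathbb Z$. By theorem 3.1, $f_k$ and $f_k'$ have the same topological type.

If two isolated singularities have the same topological type, then the first is topologically right equivalent to the second or to the germ with the complex conjugate coefficients [Ki78][Sae89]. The germ $f_k'$ has real coefficients. This proves (b).

(c) Suppose $5\nmid k$. The topological type determines the $\mathbb Z[t^{\pm1}]$-module $H_k$, up to replacing $t$ by $t^{-1}$ [Lê73]. So it determines the index $\nu$ in $(H_k)_-$ of the sum of $\ker(t+1)$ and the primitive hull of $\operatorname{im}(t+1)$.

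On $Y_-$ we have $t=-1$. On $\Lambda_k$ the eigenvalue $-1$ does not occur. So the two sublattices are the primitive hulls of $Y_-$ and $(\Lambda_k)_-$. For $f_k'$, theorem 4.2 (b) and (4.2) give $\nu\le5^3$.

For $f_k$ we show that $Y_-$ and $(\Lambda_k)_-$ are already primitive. By excision, $H_k/Y$ embeds into $H_2(Z_k,N)^4$. The monodromy is the identity on the binding. Therefore

$$H_2(Z_k,N)_-\cong H_2(Z_k,\partial Z_k)_-\cong H^2(Z_k)_-.$$

This module is torsion free, since $H_1(Z_k)=\mathbb Z$. In the same way $(H_k/\Lambda_k)_-$ embeds into $H^2(X)_-$, which is torsion free since $H_1(X)=0$.

So $\nu=5^4$ for $f_k$, and the topological types differ. $\square$
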